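\documentclass[onecolumn,preprintnumbers]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Higgs pair production at threshold to two loops in the Higgs self-couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The process $\mu^-\mu^+\rightarrow HH$ near threshold gives direct access to the Higgs self-coupling. So far it has been described by a one-loop cross section multiplied by a Sommerfeld factor. We calculate all two-loop corrections generated at threshold by arbitrary trilinear and quartic self-couplings $g_3$ and $g_4$. With $a=g_3^2/(16\pi^2m_H^2)$ and $b=g_4/(16\pi^2)$, the Born amplitude is multiplied by $1+1.116a-1.186b+1.021a^2-2.035ab+1.177b^2$. We also bound the Higgs-exchange ladder to all orders. For Standard Model couplings the two-loop term raises the cross section by $0.03\%$, more than a hundred times less than the Sommerfeld factor suggests. For large couplings it reaches tens of percent.
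\end{abstract}
\maketitle

\section{Introduction}

In the Standard Model (SM), the mass of the Higgs boson and the vacuum expectation value $v$ fix the whole Higgs potential. This prediction is still poorly tested. The trilinear coupling in units of its SM value is confined only to $-0.71<\kappa_3<6.1$ (the LHC combination quoted in Ref.~\cite{anyHH}), and the quartic modifier $\kappa_4$ is much less constrained. Over this range, loops made of Higgs bosons alone can be large.

The reaction $\mu^-\mu^+\rightarrow HH$ is a clean place to study these loops, because its Born amplitude is proportional to the trilinear coupling. It was studied at one loop in Refs.~\cite{GR,Zhang}. Zhang~\cite{Zhang} pointed out the advantages of the threshold region and estimated the higher orders with the Sommerfeld factor of a static Higgs-exchange potential. Low-energy $HH$ scattering was studied in Refs.~\cite{GT,FJS,SG}. In work on gluon fusion, the triple Higgs vertex has been included with its full momentum dependence at one loop~\cite{BHR,Heinrich,anyHH}. At two loops, the effective self-couplings have been calculated~\cite{BK,BBGP,BNW}, generically so at zero external momenta~\cite{BBGP}, and the on-shell wave-function renormalization is known for arbitrary $\kappa_3$ and $\kappa_4$~\cite{HSZ}. To our knowledge, the two-loop self-coupling correction to the amplitude for producing two on-shell Higgs bosons has not been calculated.

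In this paper we calculate that correction at threshold. The result replaces the Sommerfeld estimate by a complete relativistic calculation, which includes the quartic coupling, the non-planar diagram and the self-energies. We then show that the remaining ladder diagrams are negligible in the SM.

\section{Threshold Higgs pair production at two loops}

We take the potential $\frac12m_H^2H^2+g_3H^3/3!+g_4H^4/4!$, with $g_3=3\kappa_3m_H^2/v$ and $g_4=3\kappa_4m_H^2/v^2$, and define
\begin{equation}
a=\frac{g_3^2}{16\pi^2m_H^2}=0.014736\,\kappa_3^2,\qquad b=\frac{g_4}{16\pi^2}=0.004912\,\kappa_4 .
\end{equation}
The numbers are for $m_H=125.2$ GeV and $v=246.22$ GeV. The tadpole, the mass and the field are renormalized on shell. The couplings $g_3$ and $g_4$ are the third and fourth derivatives of the effective potential at the vacuum.

To first order in the muon Yukawa coupling, the muons annihilate into one virtual Higgs boson. The cross section is
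\begin{equation}\label{born}
\sigma=\sigma_{\rm Born}|R|^2,\qquad
\sigma_{\rm Born}=\frac{\beta\,g_3^2\,\Gamma(H\to\mu^-\mu^+)}{8m_H(s-m_H^2)^2},\qquad
R=\frac{\Gamma_3}{g_3}\,\frac{m_H^2-s}{\Gamma_2(s)},
\end{equation}
where $\beta$ is the velocity of the Higgs bosons, $\Gamma_3$ is the proper vertex with two legs on shell, and $\Gamma_2$ is the inverse propagator. We keep every diagram whose loops contain only Higgs lines. These diagrams are gauge independent, and they carry the highest powers of $\kappa_3$ and $\kappa_4$ at each order.

We calculate $R$ at $s=4m_H^2$. Near this point $R=R_++i\beta R_-$, with $R_\pm$ real and analytic in $\beta^2$, so $|R|^2$ differs from its threshold value only at order $\beta^2$. The helicity-conserving amplitude from $W$ and $Z$ boxes~\cite{LV} starts in the $d$-wave and adds a term of order $\beta^5$ to $\sigma$.

Set $m_H=1$ and use Euclidean momenta. At threshold the three legs carry the momenta $q_ip$, with $q_i=(1,1,-2)$ and $p^2=-1$. We write $s_i=q_i^2$, $\int_k=\int d^4k/\pi^2$ and $P_n=1/[(k+np)^2+1]$. The bubble with squared masses $1$ and $z$ is
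\begin{equation}
B(s,z)=-\int_0^1d\xi\,\ln[\xi+(1-\xi)z-s\xi(1-\xi)],\qquad \bar B(s,z)=B(s,z)-B(0,z).
\end{equation}
Let $B(s)=B(s,1)$ and $c=\pi/\sqrt3$. Then $B(4)=2$, $B(1)=2-c$ and $B'(1)=2c/3-1$.

Since all external momenta are parallel, any three denominators in one loop are linearly dependent, a familiar simplification at thresholds~\cite{BS}. In our case
\begin{equation}\label{pf}
(k+np)^2+z-\Big(\frac12+\frac nq\Big)P_{q/2}^{-1}-\Big(\frac12-\frac nq\Big)P_{-q/2}^{-1}=z-n^2-1+\frac{q^2}4 .
\end{equation}
Every triangle is therefore elementary. With $n_\pm=n\pm q/2$,
\begin{equation}\label{tri}
C_q(n,z)\equiv\int_k\frac{P_{q/2}P_{-q/2}}{(k+np)^2+z}
=\frac{B(q^2)-[n_+B(n_+^2,z)-n_-B(n_-^2,z)]/q}{z-n^2-1+q^2/4}.
\end{equation}
The one-loop vertex triangle is $C_2(0,1)=c$. Giving the squared mass $z$ to each of its three lines in turn and summing, we get $C(z)=C_2(0,z)+2C_1(\tfrac32,z)$.

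It is convenient to work first with couplings $a_0$ and $b_0$, defined by subtracting only the divergent vertex graphs at zero momentum. We write
\begin{equation}
\Gamma_3=g_{3,0}(1+\gamma_1+\gamma_2),\qquad \Gamma_2(4)=-3(1+\pi_1+\pi_2).
\end{equation}
At one loop,
\begin{equation}\label{one}
\gamma_1=ca_0-\frac{b_0}2\sum_iB(s_i)=ca_0-(3-c)b_0,\qquad \pi_1=\frac{3-c}6\,a_0 .
\end{equation}
In two-loop terms we need not distinguish $a_0,b_0$ from $a,b$.

The two-loop diagrams are generated by the effective action in a background $\phi$~\cite{Jackiw},
\begin{equation}\label{action}
-\frac1{12}\int_{x_1,x_2}[g_3+g_4\phi(x_1)]\,G_\phi(x_1,x_2)^3\,[g_3+g_4\phi(x_2)]+\frac{g_4}8\int_{x}G_\phi(x,x)^2,
\end{equation}
where $G_\phi^{-1}=-\partial^2+1+g_3\phi+g_4\phi^2/2$. We insert $\phi=\sum_i\epsilon_ie^{q_i\tau}$, with $\tau$ the Euclidean time, and extract the coefficient of $\epsilon_1\epsilon_2\epsilon_3$. Factors that depend on $x_1+x_2$ cancel because $\sum_iq_i=0$.

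Let $x=x_1-x_2$ and $r=|x|$. A line with no insertion is $G=K_1(r)/(4\pi^2r)$. One insertion turns it into $-g_3f_q$, where $f_q$ is the Fourier transform of $P_{q/2}P_{-q/2}$:
\begin{equation}\label{f}
f_q=\frac1{8\pi^2}\int_{-1/2}^{1/2}dy\,e^{qy\tau}K_0(M_yr),\qquad M_y^2=1-q^2(\tfrac14-y^2),\qquad
\partial_\tau f_q=-\frac{\sinh(q\tau/2)}q\,G .
\end{equation}
The last relation follows from $P_{-q/2}-P_{q/2}=2q\,k\cdot p\,P_{q/2}P_{-q/2}$. A leg attached to one of the two vertices in the first term of Eq.~(\ref{action}) gives $g_4e^{\pm q_i\tau/2}$.

By Eq.~(\ref{pf}), $P_{-1}P_0P_1=P_{-1}P_1-\frac12P_0(P_1+P_{-1})$. Two successive insertions therefore give $g_3^2[f_2-\cosh(\tau/2)f_1]$, multiplied by $e^{\pm\tau/2}$ if one of the two legs is the virtual one.

With $\langle\cdots\rangle=(16\pi^2)^2\int d^4x\,(\cdots)$, define
\begin{equation}\label{kites}
\begin{gathered}
K_{qq'}(n)=\langle e^{n\tau}f_qf_{q'}G\rangle,\qquad K(q^2)=K_{qq}(0),\\
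X=K_{11}(1),\qquad Y=K_{12}(\tfrac12),\qquad N=\langle f_1^2f_2\rangle .
\end{gathered}
\end{equation}
The function $K(s)$ is the equal-mass kite integral, and $N$ is the non-planar diagram. The three planar diagrams sum to
\begin{equation}\label{planar}
\big\langle G\,[f_2+2\cosh(\tau/2)f_1]\,[f_2-\cosh(\tau/2)f_1]\big\rangle=[K(4)-Y]+[2Y-K(1)-X].
\end{equation}
The first bracket on the right is the ladder with two rungs.

All other diagrams contain a bubble, for which we use the dispersion relation as in Ref.~\cite{BBBB}. With $\rho=\sqrt{1-4/z}$ and $z$ running from $4$ to $\infty$,
\begin{equation}\label{disp}
\begin{gathered}
B(-k^2)=\int dz\,\rho\Big[\frac1{z+k^2}-\frac1z\Big],\qquad
\frac{B(-k^2)-B(1)}{k^2+1}=-\int\frac{dz\,\rho}{(z-1)(z+k^2)},\\
\frac{B(-k^2)-B(1)+(k^2+1)B'(1)}{(k^2+1)^2}=\int\frac{dz\,\rho}{(z-1)^2(z+k^2)} .
\end{gathered}
\end{equation}
The last expression, multiplied by $a/2$, is the on-shell correction to a propagator. The remaining loop is then a bubble or a triangle, and we are left with
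\begin{equation}\label{DE}
\begin{gathered}
D_j(s)=\int dz\,\rho\,\frac{\bar B(s,z)}{(z-1)^j},\qquad E_j=\int dz\,\rho\,\frac{C(z)}{(z-1)^j}\qquad(j=1,2),\\
E_0=\int dz\,\rho\Big[C(z)+\frac{3B(0,z)}{z-1}-\frac{6-2c}z\Big].
\end{gathered}
\end{equation}
The last two terms in $E_0$ are the overall subtraction and the subtraction of the inner bubble. Table~\ref{diagrams} lists all contributions to $\gamma_2$. Tadpole insertions cancel against the counterterms.

\begin{table}[h]
\caption{The two-loop vertex at threshold. The first nine rows come from the first term of Eq.~(\ref{action}). The weight is the number of ways to obtain one diagram, divided by $12$. The last two rows come from the second term.}\label{diagrams}
\begin{tabular}{lcl}
\hline\hline
Position of the three legs & Weight & Contribution to $\gamma_2$\\ \hline
one on each line & $6/12$ & $\frac12a^2N$\\
two on one line, one on another & $12/12$ & $a^2[K(4)+Y-K(1)-X]$\\
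all on one line & $6/12$ & $\frac12a^2E_2$\\
two at one point of a line, one on another line & $6/12$ & $-\frac12ab\sum_iK(s_i)$\\
two at one point of a line, one on the same line & $6/12$ & $-\frac12ab\sum_iD_2(s_i)$\\
one at a vertex, two on different lines & $12/12$ & $-ab(X+2Y)$\\
one at a vertex, two on the same line & $6/12$ & $-ab[3cB(1)-E_1]$\\
one at a vertex, two at one point of a line & $6/12$ & $\frac12b^2\sum_i[B(1)B(s_i)-D_1(s_i)]$\\
one at each vertex, one on a line & $6/12$ & $\frac12b^2E_0$\\
bubble times triangle & & $-\frac12abc\sum_iB(s_i)$\\
bubble times bubble & & $\frac14b^2\sum_iB(s_i)^2$\\
\hline\hline
\end{tabular}
\end{table}

The same expansion with two legs gives the two-loop self-energy, up to terms linear in $s$:
\begin{equation}\label{self}
\Sigma_2=-\frac{a^2}2(K+D_2)+ab\Big[\frac{B^2}4+B(1)B-D_1\Big]-\frac{b^2}6S,\qquad \pi_2=-\frac13\Delta\Sigma_2 .
\end{equation}
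Here $S(s)=\int dz\,\rho\,\bar B(s,z)$ is the sunrise integral, and $\Delta F=F(4)-F(1)-3F'(1)$ is the on-shell subtraction.

The integrals are evaluated in the Appendix:
\begin{equation}\label{values}
\begin{array}{lll}
K(1)=0.92363,\quad & K'(1)=0.17299,\quad & K(4)=4.38582,\\
D_1(1)=0.07071, & D_1'(1)=0.07224, & D_1(4)=0.30404,\\
D_2(1)=0.00800, & D_2'(1)=0.00825, & D_2(4)=0.03553,\\
E_0=0.34134, & E_1=1.58674, & E_2=0.16367,\\
X=0.9849, & Y=1.8837, & N=0.5325,
\end{array}
\end{equation}
and $\Delta S=0.16125$. They give
\begin{equation}\label{two}
\gamma_2=4.709\,a^2-9.473\,ab+1.186\,b^2,\qquad \pi_2=0.491\,a^2-0.379\,ab+0.009\,b^2 .
\end{equation}

It remains to pass to the couplings of the effective potential. At zero momentum the diagrams become equal-mass vacuum integrals~\cite{DT}. We denote them by $(i,j,k)$ according to the powers of the three propagators, with bubbles subtracted at zero momentum. In terms of $L=4\,\mathrm{Cl}_2(\pi/3)/(3\sqrt3)=0.7813024$,
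\begin{equation}\label{vac}
(2,2,1)=L,\quad(2,2,2)=L-\tfrac23,\quad(3,2,1)=\tfrac16,\quad(3,1,1)=\tfrac12-L,\quad(4,1,1)=\tfrac29-\tfrac13L .
\end{equation}
The diagrams of Table~\ref{diagrams} then sum to
\begin{equation}
\begin{aligned}
\gamma_2^{(0)}&=a^2\big\{\tfrac12(2,2,2)+3(3,2,1)+\tfrac32\big[(4,1,1)-\tfrac16B(1)+\tfrac12B'(1)\big]\big\}-ab\big\{\tfrac92(2,2,1)+3(3,1,1)\big\}\\
&=\tfrac34(c-1)a^2-\tfrac32(L+1)ab .
\end{aligned}
\end{equation}
Thus $g_3=g_{3,0}(1+a_0/2+\gamma_2^{(0)})$. The third and fourth derivatives of the one-loop potential give $a_0=a-a^2$ and $b_0=b-3ab+a^2/2$ to the order needed. Expanding Eq.~(\ref{born}), we find $R=1+R_1+R_2$ with
\begin{equation}\label{exact}
\begin{aligned}
R_1&=\Big(\frac{7c}6-1\Big)a-(3-c)b,\\
R_2&=\gamma_2-\gamma_2^{(0)}-\pi_2-\pi_1(\gamma_1-\pi_1)-\frac a2R_1-\Big(\frac{7c}6-1\Big)a^2+(3-c)\Big(3ab-\frac{a^2}2\Big).
\end{aligned}
\end{equation}
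These expressions are exact in terms of the integrals defined above. Numerically,
\begin{equation}\label{main}
\boxed{\;R=1+1.116\,a-1.186\,b+1.021\,a^2-2.035\,ab+1.177\,b^2\;}
\end{equation}
with an estimated numerical error of about $0.001$ in each two-loop coefficient. The threshold cross section is therefore $\sigma=\sigma_{\rm Born}(1+\delta_1+\delta_2)$, where
\begin{equation}\label{delta}
\begin{aligned}
\delta_1&=2R_1=(3.289\,\kappa_3^2-1.165\,\kappa_4)\times10^{-2},\\
\delta_2&=R_1^2+2R_2=(7.14\,\kappa_3^4-4.86\,\kappa_3^2\kappa_4+0.91\,\kappa_4^2)\times10^{-4}.
\end{aligned}
\end{equation}
Some values are shown in Table~\ref{results}. At the edge of the allowed range of $\kappa_3$, the two-loop term is about half of the one-loop term, and the series converges poorly.

\begin{table}[h]
\caption{Self-coupling corrections to the threshold cross section, in percent.}\label{results}
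\begin{tabular}{ccccccc}
\hline\hline
$(\kappa_3,\kappa_4)$ & $(1,1)$ & $(1,10)$ & $(2,4)$ & $(3,9)$ & $(4,16)$ & $(6,36)$\\ \hline
$\delta_1$ & $2.12$ & $-8.36$ & $8.50$ & $19.1$ & $34.0$ & $76.5$\\
$\delta_2$ & $0.032$ & $0.49$ & $0.51$ & $2.6$ & $8.2$ & $41$\\
\hline\hline
\end{tabular}
\end{table}

Two checks are available besides those in the Appendix. First, without the on-shell subtractions, the weights of Table~\ref{diagrams} and the values (\ref{vac}) give $a^2/2-9ab/4$ at zero momentum. This agrees with the third derivative of the two-loop effective potential~\cite{FJJ}.

Second, $\Sigma_2'(1)$ contains $-0.090620\,a^2-0.013813\,ab$, which can be compared with the wave-function renormalization of Ref.~\cite{HSZ}. Inserting the on-shell mass and field counterterms into $g_3\propto m_H^2$ multiplies the one-loop term $-aB'(1)/2$ by $1+[B(1)-\frac32B'(1)]a+b$. The two coefficients then become $-0.077273$ and $-0.118413$. In the units of that paper $a=18\kappa_3^2$ and $b=6\kappa_4$, so we obtain $-25.036\,\kappa_3^4$ and $-12.789\,\kappa_3^2\kappa_4$. Both agree with its Eq.~(2.6).

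Let us now compare with the nonrelativistic treatment. The potential used in Ref.~\cite{Zhang} is $-\alpha e^{-r}/r$ with $\alpha=\pi a$. Iterating the zero-energy Schr\"odinger equation gives
\begin{equation}
\frac1{\psi(0)}=1-\alpha+\alpha^2\int_0^\infty dr\int_r^\infty dr'\Big(1-\frac r{r'}\Big)e^{-r-r'}+\dots=1-\alpha+(1-\ln2)\alpha^2+\dots
\end{equation}
The wave function is meant to represent the ladder diagrams. The two series are
\begin{equation}\label{compare}
\begin{aligned}
\psi(0)&=1+\pi a+\pi^2\ln2\;a^2+\dots=1+3.142\,a+6.841\,a^2+\dots,\\
\text{ladder}&=1+ca+[K(4)-Y]a^2+\dots=1+1.814\,a+2.502\,a^2+\dots
\end{aligned}
\end{equation}
They disagree already at first order, by a factor $\sqrt3$. The exchanged particle is as heavy as the produced ones, so the loop momenta are of order $m_H$ however small $\beta$ is.

Suppose the one-loop triangle is removed from the fixed-order result before multiplying by $|\psi(0)|^2$. The SM cross section is then too large by $2(\pi-c)a=3.9\%$ at first order. If the triangle is kept, the excess is $2\pi a=9.3\%$. The two-loop correction is only $0.032\%$.

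Higher ladders cannot restore the difference. Let $a^n\Lambda_n(k)$ be the ladder with $n$ rungs and relative momentum $k$, so that the physical value is at $k=0$. Then
\begin{equation}
\Lambda_0=1,\qquad \Lambda_{n+1}(k)=\int_l\frac{\Lambda_n(l)}{[(l^2)^2+4l_\tau^2]\,[(k-l)^2+1]} ,
\end{equation}
where $l_\tau$ is the time component of $l$. The kernel is positive. Moreover, $\Lambda_1$ is the Fourier transform of the positive function $16\pi^2f_2G$, so $\Lambda_1(k)\le\Lambda_1(0)=c$. Applying the kernel $n$ times to this inequality gives $\Lambda_{n+1}(k)\le c\,\Lambda_n(k)$. Hence the ladder series converges for $ca<1$, which covers $|\kappa_3|\le6.1$, and
\begin{equation}\label{bound}
0<\sum_{n\ge3}a^n\Lambda_n(0)\le[K(4)-Y]\,\frac{ca^3}{1-ca}.
\end{equation}
For $\kappa_3=1$ the right-hand side is $1.5\times10^{-5}$.

Equation~(\ref{main}) is not the full two-loop SM amplitude. At $\kappa_3=\kappa_4=1$, loops of top quarks and gauge bosons are at least as important as Higgs loops. Their one-loop contributions~\cite{GR,Zhang} and photon radiation must be added, and we have not calculated their two-loop contributions. We have also left out the $O(\beta^2)$ part of $\delta_2$, the Higgs width, and interactions beyond $H^4$. The bound (\ref{bound}) applies to the ladder diagrams only.

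\section{Summary}

We have calculated the two-loop corrections to $\mu^-\mu^+\rightarrow HH$ at threshold that arise from arbitrary trilinear and quartic Higgs self-couplings. The result is given by Eqs.~(\ref{exact})--(\ref{delta}). The factor $R$ does not depend on the initial state, so it applies to any $s$-channel amplitude $H^*\rightarrow HH$ at threshold. For SM couplings, the self-interactions add $2.12\%$ to the cross section at one loop and $0.03\%$ at two loops, and all further ladders change the amplitude by at most $1.5\times10^{-5}$. The Sommerfeld factor overestimates the rescattering and should be replaced by these terms. For larger couplings the two-loop term matters: it is $8\%$ at $\kappa_3=4$, $\kappa_4=16$.

\appendix
\section{Evaluation of the integrals}

The decimal values were obtained by hand from the series and quadratures below. The quoted errors are estimates, not rigorous bounds.

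\emph{Integrals with a bubble.} Put $z=2+2\cosh\eta$, so that $\rho\,dz=(z-4)\,d\eta$, and define
\begin{equation}
u_k(s)=\int_0^\infty d\eta\,\frac{\bar B(s,z)}{(z-1)^k}=\sum_{j\ge1}m_{jk}s^j,\qquad D_1=u_0-3u_1,\qquad D_2=u_1-3u_2 .
\end{equation}
The series converge for $|s|<9$. For $j\ge2$, dimensional analysis shows that the coefficient of $s^j$ in $S$ is $3m_{j0}/(j-1)$.

In position space $u_0=\langle G^2f_0(\cosh q\tau-1)\rangle$. Averaging over angles and using the Bessel equation gives
\begin{equation}
m_{j0}=\frac{2\,(4j^2t_{2j-1}-3t_{2j+1})}{3\cdot4^j\,j!\,(j+1)!},\qquad t_k=\int_0^\infty r^kK_0(r)^3\,dr .
\end{equation}
These moments obey $t_1=3L/4$, $t_3=L-2/3$ and $(k+1)^4t_k-2(5k^2+20k+21)t_{k+2}+9t_{k+4}=0$~\cite{BBBG}.

The Taylor coefficients of the bubble are $\bar B_j=j^{-1}\int_0^1d\xi\,\{\xi(1-\xi)/[\xi+(1-\xi)z]\}^j$. They satisfy
\begin{equation}
\begin{aligned}
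(j+2)(z-1)^2\bar B_{j+1}&=(2j+1)(z+1)\bar B_j-(j-1)\bar B_{j-1},\\
(j+2)(z-1)\bar B_{j+1}&=-(2z\partial_z+j)\bar B_j,
\end{aligned}
\end{equation}
where $(j-1)\bar B_{j-1}$ means $1$ at $j=1$. Integrate the first relation over $\eta$ with the weights $(z-1)^{-2}$ and $(z-1)^{-1}$, and the second, by parts, with the weight $(z-4)/(z-1)$. Eliminating $m_{j+1,-1}$ leaves
\begin{equation}
\begin{aligned}
(2j+1)(m_{j1}+2m_{j2})&=(j+2)m_{j+1,0}+(j-1)m_{j-1,2},\\
6m_{j2}-jm_{j1}&=(3j+1)m_{j0}-3(j+2)m_{j+1,0}-(j-1)m_{j-1,1}.
\end{aligned}
\end{equation}
At $j=1$, the products $(j-1)m_{j-1,k}$ mean $\int d\eta/(z-1)^k$, which equals $c/3$ for $k=1$ and $(3-c)/9$ for $k=2$. The results are in Table~\ref{moments}.

\begin{table}[h]
\caption{The terms $4^jm_{jk}$ and the resulting sums. The column $j\ge7$ uses extrapolated ratios of successive terms, which tend to $4/9$.}\label{moments}
\begin{tabular}{c|ccccccc|ccc}
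\hline\hline
$k$ & $j=1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\ge7$ & $u_k(4)$ & $u_k(1)$ & $u_k'(1)$\\ \hline
0 & .666667 & .080216 & .016378 & .004169 & .001199 & .000373 & .000188 & .769189 & .171954 & .177533\\
1 & .129895 & .019220 & .004283 & .001146 & .000340 & .000108 & .000056 & .155048 & .033747 & .035097\\
2 & .032946 & .005206 & .001206 & .000331 & .000100 & .000032 & .000017 & .039839 & .008582 & .008950\\
\hline\hline
\end{tabular}
\end{table}

For the $E_j$ we insert Eq.~(\ref{tri}) and take partial fractions in $z$. We use $\int d\eta/z=\frac12$, $\int d\eta\,B(0,z)/(z-1)=-L$ and $\int d\eta\,C_2(0,z)=\pi^2/6$. This gives
\begin{equation}
\begin{aligned}
E_0&=12-4c-\tfrac23\pi^2+9L-2J+u_0(1)-4u_0(4),\\
E_1&=\tfrac13\pi^2-J+6[u_1(1)-u_1(4)],\\
E_2&=2c-\tfrac{11}{18}\pi^2+\tfrac92L-\tfrac12J-\tfrac72u_1(1)-u_1(4)+6[u_2(1)-u_2(4)],
\end{aligned}
\end{equation}
where $J=\int_0^\infty d\eta\,C_1(\frac32,z)$. This integrand is even and analytic for $|\mathrm{Im}\,\eta|<2\pi/3$, so the trapezoidal rule with unit step has an error of order $e^{-4\pi^2/3}\simeq2\times10^{-6}$. Its values at $\eta=0,\dots,8$ are
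\[
.392148,\ .331968,\ .215849,\ .119788,\ .060389,\ .028563,\ .012915,\ .005651,\ .002412 .
\]
The asymptotic form $(\eta+1-c)e^{-\eta}$ gives $.001712$ for the remaining nodes, so $J=0.97532$.

\emph{The kite.} This integral was studied in Ref.~\cite{Broadhurst}, and its on-shell value is $K(1)=\frac{2\pi}3\mathrm{Cl}_2(\frac\pi3)-\zeta(3)$~\cite{FKK}. We obtain $K'(1)$ and $K(4)$ by the method of differential equations~\cite{Kotikov}. Write $s=q^2$, $f=f_q$, $M^2=1-s/4$, $\mathrm{ch}=\cosh(q\tau/2)$ and $\mathrm{sh}=\sinh(q\tau/2)$. Let $\dot f$ be minus the derivative of $f$ with respect to the internal squared mass. Equation~(\ref{f}) and its Fourier transform imply
\begin{equation}
\begin{gathered}
(M^2-\partial^2)f=\mathrm{ch}\,G,\qquad (M^2-\partial^2)\dot f=f+\mathrm{ch}\,f_0,\qquad (x\cdot\partial+1)f=\mathrm{ch}\,f_0-2M^2\dot f,\\
\partial_q(qf)=\mathrm{ch}\,f_0+\tfrac s2\dot f,\qquad x^\mu f=-2\partial^\mu\dot f+\delta^\mu_\tau h,\qquad h=\tau f-2\,\mathrm{sh}\,f_0/q .
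\end{gathered}
\end{equation}
The fourth relation gives $(sK)'=U+sA/2$, where $A=\langle\dot ffG\rangle$ and
\begin{equation}
U=\langle\mathrm{ch}\,f_0fG\rangle=\int_0^\infty d\eta\,C_q(\tfrac q2,z)=\frac c3B+L-u_1 .
\end{equation}
Now evaluate $\langle fG\,x\cdot\partial f\rangle$ in two ways. The third relation gives $-K+U-2M^2A$. The fifth gives $-2\langle G\,\partial f\cdot\partial\dot f\rangle+\langle Gh\,\partial_\tau f\rangle$, which we integrate by parts using the first two. Equating the results,
\begin{equation}\label{ibp}
(3-s)A=2U+\int_k[B(-k^2)-B(s)](P_0^2P_q+P_0P_q^2)+\frac1q\langle G^2\,\mathrm{sh}\,h\rangle .
\end{equation}

The term $2U$ and the term with $B(-k^2)$ together form minus the mass derivative of $\int_kB(-k^2)P_0P_q$. After subtraction this integral equals $B(1)B-D_1$. Dimensional analysis, with the constant fixed at $s=0$ by Eq.~(\ref{vac}), turns the two terms into $1+B+s[B(1)B'-D_1']$. The term with $B(s)$ is $-B(1+sB')$. By Eqs.~(\ref{tri}) and (\ref{disp}), the last term is
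\[
\frac1q\int dz\,\rho\,\partial_nC_q(n,z)\Big|_{n=q/2}-\frac{u_0}s=B'(1)B+\frac{1-c}2+L-D_2-2D_1'-\frac{D_1+u_0}s .
\]
Collecting terms, we find
\begin{equation}
\begin{gathered}
(sK)'=\frac c3B+L-u_1+\frac{s\,(\mathcal N_a-\mathcal N_b)}{2(3-s)},\\
\mathcal N_a=\frac{3-c}2+L+B'(1)B+s[B(1)-B]B',\qquad \mathcal N_b=(s+2)D_1'+D_2+\frac{D_1+u_0}s .
\end{gathered}
\end{equation}
The pole at $s=3$ must cancel. The closed form of $\mathcal N_a(3)$ and the series for $\mathcal N_b(3)$ both give $0.682274$, which checks the equation and the moments. At $s=1$ we get $K(1)+K'(1)=1.096623$.

To integrate from $s=0$ to $4$, put $s=2-2\cos\vartheta$ and $B=2-\vartheta\cot(\vartheta/2)$ in the elementary terms. Then
\begin{equation}
4K(4)=\frac{8c}3+4L+10cL-\frac{28}9\zeta(3)-\frac{4\pi^2}{27}(4-3\ln3)-\int_0^4u_1\,ds+\int_0^4\frac s2\,\frac{\mathcal N_b(s)-\mathcal N_b(3)}{s-3}\,ds .
\end{equation}
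The closed-form terms sum to $17.363931$. Integrated term by term, the two integrals are $0.290932$ and $0.470296$. Hence $K(4)=4.38582$.

\emph{The integrals $X$, $Y$ and $N$.} Since $\langle\partial_\tau(\tau f_1^2f_2)\rangle=0$, Eq.~(\ref{f}) reduces the non-planar diagram to derivatives of planar ones:
\begin{equation}
N=\tfrac12K_{11}'(1)+2K_{12}'(\tfrac12).
\end{equation}
In $K_{qq'}$ we insert Eq.~(\ref{f}) for $f_q$ and combine it with $G$ by a Feynman parameter $\xi$. This produces a propagator of squared mass $z=M_y^2/(1-\xi)+1/\xi$ with the weight $d\xi/(1-\xi)$. The substitution $e^\eta=M_y\xi/(1-\xi)$ gives
\begin{equation}\label{twofold}
K_{qq'}(n)=\int_{-1/2}^{1/2}dy\int_0^\infty d\eta\;\frac{z+1-M_y^2}z\,C_{q'}(n+qy,z),\qquad z=1+M_y^2+2M_y\cosh\eta .
\end{equation}
For $q=1$ the integrand is smooth. We use the unit-step trapezoidal rule in $\eta$, with the asymptotic tail for $\eta\ge9$, and the three-point Gauss rule in $y$. The results are in Table~\ref{gauss}. The first row reproduces the exact $K(1)=0.923632$ to one part in $10^4$. We accordingly assign an error of $3\times10^{-4}$ to $X$, $Y$ and $N$.

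\begin{table}[h]
\caption{The $\eta$ integrals of Eq.~(\ref{twofold}) at the Gauss nodes, with $y_0=\sqrt{3/20}$. The weights are $5/18$, $8/18$ and $5/18$.}\label{gauss}
\begin{tabular}{lcccc}
\hline\hline
 & $y=-y_0$ & $y=0$ & $y=y_0$ & Integral\\ \hline
$K_{11}(0)=K(1)$ & 0.89561 & 0.95884 & 0.89561 & 0.92372\\
$K_{11}(1)=X$ & 0.90736 & 1.02203 & 1.00313 & 0.98492\\
$K_{12}(\frac12)=Y$ & 1.74026 & 1.96332 & 1.89990 & 1.88374\\
$K_{11}'(1)$ & 0.06510 & 0.13927 & 0.20057 & 0.13569\\
$K_{12}'(\frac12)$ & 0.04064 & 0.23519 & 0.41950 & 0.23235\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
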